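\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem*{remark}{Remark}

\begin{document}

\title{\bf\Large A short proof of the characterization of pairs of
heavy subgraphs for Hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ of order $n$ is $H$-heavy if each induced copy of $H$ in
$G$ contains two nonadjacent vertices whose degrees in $G$ add up to at
least $n$. Li, Ryj\'a\v{c}ek, Wang and Zhang determined the pairs of
connected graphs $R,S$ for which all 2-connected graphs that are both
$R$-heavy and $S$-heavy are Hamiltonian. We give a short,
self-contained proof of their characterization. A single argument
yields both of their stronger theorems on triples of heavy subgraphs.
\end{abstract}

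\section{Introduction}

All graphs are finite and simple, and undefined terms are as in Bondy
and Murty \cite{BM}.

Let $G$ be a graph of order $n$. We write $N(v)$ and $d(v)$ for the
neighborhood and the degree of a vertex $v$ in $G$. Two nonadjacent
vertices $x,y$ form a \emph{heavy pair} if $d(x)+d(y)\geq n$. An induced
subgraph of $G$ is \emph{heavy} if it contains a heavy pair of $G$, and
\emph{light} otherwise. The graph $G$ is \emph{$H$-free} if it has no
induced copy of $H$, and \emph{$H$-heavy} if it has no light one. For a
family of graphs, the condition is imposed on every member. If $H$ is
an induced subgraph of $H'$, then $H$-heavy graphs are $H'$-heavy.

The \emph{claw} is $K_{1,3}$, and $P_i$ is the path of order $i$. For
$i,j,k\geq 0$, the graph $N_{i,j,k}$ consists of a triangle and three
disjoint paths of lengths $i,j,k$, its \emph{legs}, one starting at each
vertex of the triangle. We put $C_3=N_{0,0,0}$ and
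\[
Z_i=N_{0,0,i},\quad B=N_{0,1,1},\quad W=N_{0,1,2},\quad
D=N_{0,2,2},\quad N=N_{1,1,1}.
\]
The graph $H_{1,1}$ arises from $N$ by joining a new vertex to both ends
of one leg (see Fig.~1).

\begin{center}
\begin{tikzpicture}[scale=0.7,thick,mark size=2.5pt]
\draw plot[mark=*] coordinates {(0,0) (0,1) (1,1) (1,0)};
\draw plot[mark=*] coordinates {(0,1) (.5,1.7) (1,1)};
\draw plot[mark=*] coordinates {(.5,1.7) (.5,2.4) (.5,3.1)};
\node at (.5,-.7) {$N_{1,1,2}$};
\draw plot[mark=*] coordinates {(4,3) (4,2) (4,1) (5,1) (5,2) (5,3)};
\draw plot[mark=*] coordinates {(4,1) (4.5,0) (5,1)};
\node at (4.5,-.7) {$D$};
\draw plot[mark=*] coordinates {(8,3) (8,2) (9,2) (9,3)};
\draw plot[mark=*] coordinates {(8,2) (8.5,1) (9,0) (8,0) (8.5,1) (9,2)};
\node at (8.5,-.7) {$H_{1,1}$};
\end{tikzpicture}

\small Fig. 1. The three graphs in Theorem \ref{triples}.
\end{center}

The pairs of forbidden subgraphs that force a Hamilton cycle were found
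by Bedrossian; see also Faudree and Gould \cite{FG}.

\begin{theorem}[Bedrossian \cite{Be}]\label{free}
Let $R,S\neq P_3$ be connected graphs of order at least $3$. All
2-connected $\{R,S\}$-free graphs are Hamiltonian if and only if one of
$R,S$ is $K_{1,3}$ and the other is one of
$P_4,P_5,P_6,C_3,Z_1,Z_2,B,N,W$.
\end{theorem}

Li, Ryj\'a\v{c}ek, Wang and Zhang showed that only $P_6$ is lost when
``free'' is weakened to ``heavy''.

\begin{theorem}[Li et al.\ \cite{LRWZ}]\label{pairs}
Let $R,S\neq P_3$ be connected graphs of order at least $3$. All
2-connected $\{R,S\}$-heavy graphs are Hamiltonian if and only if one of
$R,S$ is $K_{1,3}$ and the other is one of $P_4,P_5,C_3,Z_1,Z_2,B,N,W$.
\end{theorem}

They derived the sufficiency from two stronger results (Theorems 8 and 9
in the arXiv version of \cite{LRWZ}), which we state together.

\begin{theorem}[Li et al.\ \cite{LRWZ}]\label{triples}
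Let $G$ be a 2-connected $\{K_{1,3},N_{1,1,2}\}$-heavy graph. If $G$ is
also $D$-heavy or $H_{1,1}$-heavy, then $G$ is Hamiltonian.
\end{theorem}

Later work in this direction rests on \v{C}ada's closure for claw-heavy
graphs \cite{Ca}. Li and Ning \cite{LN} treated a related degree
condition by combining this closure with Brousek's description
\cite{Br} of the minimal 2-connected non-Hamiltonian claw-free graphs.
Shang, Broersma, Zhang and Li \cite{SBZL} described the closures of the
graphs covered by Theorem \ref{pairs}.

In this paper we prove Theorems \ref{pairs} and \ref{triples} from first
principles. We use no closure theory and no structure theorem, and we do
not use Theorem \ref{free}.

The starting point is that of \cite{LRWZ}: take a longest cycle and a
shortest ear, treat heavy pairs as extra edges, and grow an arc of the
cycle around each end of the ear. The two growth steps in Lemma
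\ref{grow}, the use of spanning pairs of paths, and the inequality in
Claim \ref{count} also come from that paper. The simplification has
three sources.
\begin{itemize}
\item The composed graphs, canonical sequences and good pairs of
\cite{LRWZ} are replaced by one property, symmetric in three terminals,
which is easily seen to survive both growth steps.
\item The two arcs are made maximal together, and growth does not stop
at a heavy pair. One rerouting of the cycle then shows that only a
matching joins the two arcs, so that one of them is light.
\item In the light arc, two shortest paths give the required induced
subgraph. This replaces the analysis of distance layers in \cite{LRWZ}.
\end{itemize}

\section{Some preliminaries}

For a graph $G$, let $G^*$ be obtained by adding an edge between the two
vertices of every heavy pair of $G$. Vertices adjacent in $G^*$ are
called \emph{$*$-adjacent}. Degrees always refer to $G$. Thus a set of
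vertices induces a light subgraph of $G$ exactly when it induces the
same graph in $G$ and in $G^*$.

The first two lemmas are known, and we include their short proofs. Lemma
\ref{ore} is the argument of Bondy and Chv\'atal \cite{BC}; compare
\cite[Lemma 2]{LRWZ}. A version of Lemma \ref{net} appears in
\cite{SBZL}.

\begin{lemma}\label{ore}
If $G^*$ has a cycle of length $\ell$, then $G$ has a cycle of length at
least $\ell$.
\end{lemma}

\begin{proof}
Adding edges does not decrease degrees, so it suffices to consider the
addition of one heavy pair $xy$. A cycle of length $\ell$ through $xy$
leaves a path $P=v_1\cdots v_\ell$ of $G$ from $x$ to $y$. We are done
if $x$ and $y$ have a common neighbor outside $P$. Otherwise the subsets
$\{i:xv_{i+1}\in E(G)\}$ and $\{i:yv_i\in E(G)\}$ of
$\{1,\ldots,\ell-1\}$ have total size at least $n-(n-\ell)=\ell$. For
$i$ in both, $v_1\cdots v_iv_\ell v_{\ell-1}\cdots v_{i+1}v_1$ is a
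cycle of length $\ell$.
\end{proof}

\begin{lemma}\label{net}
If $a,b,c$ are three vertices of degree one in a connected claw-free
graph, then the graph has an induced $N_{i,j,k}$ with $i,j,k\geq 1$
whose legs end at $a,b,c$.
\end{lemma}

\begin{proof}
Let $P$ be a shortest $(a,b)$-path; it avoids $c$. Let $Q$ be a shortest
path from $c$ to a vertex $q$ having a neighbor on $P$; it is disjoint
from $P$. The neighbors of $q$ on $P$ are inner vertices of $P$. As none
of them is the center of a claw, $q$ has two consecutive neighbors on
$P$. Hence $q\neq c$, and the predecessor of $q$ on $Q$ has no neighbor
on $P$. As $q$ is not the center of a claw, its neighbors on $P$ are
pairwise adjacent, so there are exactly two. Now $V(P)\cup V(Q)$ induces
the required graph.
\end{proof}

Let $X$ be a set of vertices of a graph, with three distinct
\emph{terminals} $x_0,x_1,x_2\in X$. For $\{i,j,k\}=\{0,1,2\}$, a vertex
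$s\in X$ has \emph{type $i$} if $X$ can be partitioned into an
$(s,x_i)$-path and an $(x_j,x_k)$-path. Here a path may be a single
vertex, and a vertex may have several types. We call $X$ \emph{flexible}
if
\begin{center}
each $x_i$ has type $i$, and every other vertex of $X$ has at least two
types.
\end{center}
For example, a triangle is flexible. In a flexible set, every vertex
other than $x_i$ has a type other than $i$.

\begin{lemma}\label{grow}
Let $X$ be flexible with terminals $x_0,x_1,x_2$, and let
$\{i,j,k\}=\{0,1,2\}$.
\begin{enumerate}
\item[$(i)$] Any two terminals are joined by a path with vertex set $X$.
\item[$(ii)$] If $p\notin X$ is adjacent to $x_i$ and to another vertex
of $X$, then $X\cup\{p\}$ is flexible with terminals $p,x_j,x_k$.
\item[$(iii)$] If $p,q\notin X$ and $x_ipqx_j$ is a path, then
$X\cup\{p,q\}$ is flexible with terminals $p,q,x_k$.
\end{enumerate}
\end{lemma}

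\begin{proof}
$(i)$ Since $x_j$ has type $j$, the terminal $x_i$ has a neighbor $s$ in
$X$. Up to exchanging $j$ and $k$, the vertex $s$ has type $j$, so $X$
splits into an $(s,x_j)$-path and an $(x_i,x_k)$-path. The edge $sx_i$
joins them into an $(x_j,x_k)$-path.

In $(ii)$ and $(iii)$ each new terminal takes the index of the one it
replaces. Appending the new terminals to the old ones shows that every
vertex of $X$ keeps its types. By $(i)$, $p$ has type $i$, and in
$(iii)$ $q$ has type $j$. It remains to find a second type for each
replaced terminal.

$(ii)$ Let $s\neq x_i$ be a neighbor of $p$ in $X$, of type $j$, say.
Split $X$ into an $(s,x_j)$-path and an $(x_i,x_k)$-path, and append $p$
at $s$. This shows that $x_i$ has type $k$.

$(iii)$ The edge $pq$ and an $(x_i,x_k)$-path with vertex set $X$ show
that $x_i$ has type $k$. By symmetry, so does $x_j$.
\end{proof}

\section{Proof of Theorem \ref{triples}}

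Let $G$ be a 2-connected non-Hamiltonian $\{K_{1,3},N_{1,1,2}\}$-heavy
graph of order $n$. We shall find both a light $H_{1,1}$ and a light $D$
in $G$.

Let $C$ be a longest cycle of $G$. By Lemma \ref{ore},
\begin{equation}\label{longest}
\text{no cycle of $G^*$ is longer than $C$.}
\end{equation}
Orient $C$, and write $t^-$ and $t^+$ for the predecessor and the
successor of $t\in V(C)$. An \emph{ear} is a path of $G$ of length at
least two that meets $C$ exactly in its two ends. Ears exist because $G$
is 2-connected. Let $Q_0$ be a shortest one, with ends $x_0$ and $y_0$.

\begin{claim}\label{claw}
For $t\in\{x_0,y_0\}$, the vertices $t^-,t^+$ are $*$-adjacent, and any
two neighbors of $t$ outside $C$ are $*$-adjacent.
\end{claim}

\begin{proof}
A neighbor $z$ of $t$ outside $C$ is $*$-adjacent to neither $t^-$ nor
$t^+$, since otherwise it could be inserted into $C$, contrary to
\eqref{longest}. If the claim failed, $t$ would therefore be the center
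of a light claw with ends $z,t^-,t^+$ or $z,z',t^+$, where $z,z'$ lie
outside $C$.
\end{proof}

So $\{x_0^-,x_0,x_0^+\}$ and $\{y_0^-,y_0,y_0^+\}$ are triangles of
$G^*$. They are disjoint. Otherwise, up to orientation, $y_0=x_0^+$ or
$y_0=x_0^{++}$. In the first case we replace the edge $x_0y_0$ of $C$ by
$Q_0$, and in the second we replace $x_0^-x_0x_0^+y_0$ by
$x_0^-x_0^+x_0Q_0y_0$. Both contradict \eqref{longest}.

An \emph{arc} is the vertex set of a subpath of $C$. Choose disjoint
arcs $X$ and $Y$, with $|X|+|Y|$ maximum, such that
\begin{itemize}
\item $X$ is flexible in $G^*$, with $x_0$ and its two ends $x_1,x_2$ as
terminals;
\item $Y$ is flexible in $G^*$, with $y_0$ and its two ends $y_1,y_2$ as
terminals.
\end{itemize}
The two triangles show that such arcs exist. We label the ends so that
the rest of $C$ consists of an $(x_1,y_1)$-path $Q_1$ and an
$(x_2,y_2)$-path $Q_2$ (see Fig.~2).

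\begin{center}
\begin{tikzpicture}[thick]
\draw[fill=gray!15] (-.5,0) ellipse (1.1 and 1.6);
\draw[fill=gray!15] (7.5,0) ellipse (1.1 and 1.6);
\node at (-1.15,0) {$X$}; \node at (8.15,0) {$Y$};
\foreach \i/\h in {1/1,0/0,2/-1}{
  \draw (0,\h)--(1.5,\h) (5.5,\h)--(7,\h);
  \draw[dashed] (1.5,\h)--(5.5,\h);
  \foreach \p in {0,1.5,5.5,7}{\fill (\p,\h) circle (2pt);}
  \node[left] at (0,\h) {$x_\i$}; \node[right] at (7,\h) {$y_\i$};
  \node[above] at (1.5,\h) {$x'_\i$}; \node[above] at (5.5,\h) {$y'_\i$};
  \node[above] at (3.5,\h) {$Q_\i$};}
\end{tikzpicture}

\small Fig. 2. The arcs $X,Y$ and the three paths between them (possibly
$x_i'=y_i'$).
\end{center}

Each $Q_i$ has an inner vertex. Indeed, if $Q_1$, say, were a single
edge, then $Q_0$, $Q_2$ and the paths through $X$ and $Y$ given by Lemma
\ref{grow}$(i)$ would form a cycle of $G^*$ on $V(C)\cup V(Q_0)$. Let
$x_i'$ and $y_i'$ be the neighbors of $x_i$ and $y_i$ on $Q_i$, and put
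\[
X'=X\cup\{x_0',x_1',x_2'\},\qquad Y'=Y\cup\{y_0',y_1',y_2'\}.
\]
We assign type $i$ to $x_i'$ and to $y_i'$.

\begin{claim}\label{pendant}
The following statements and their analogues for $Y$ hold.
\begin{enumerate}
\item[$(i)$] No inner vertex of $Q_0$ is $*$-adjacent to a vertex of
$X'\setminus\{x_0,x_0'\}$.
\item[$(ii)$] The only vertex of $X'$ that is $*$-adjacent to $x_i'$ is
$x_i$.
\end{enumerate}
\end{claim}

\begin{proof}
$(i)$ A vertex $s\in X'\setminus\{x_0,x_0'\}$ has a type other than $0$,
say $1$. Then $G^*$ has an $(x_0,s)$-path with vertex set $V(C)$: go
from $x_0$ to $x_2$ in $X$, follow $C$ through $Q_2$, $Y$ and $Q_1$ to
$x_1$, and go on to $s$ in $X$. (If $s=x_1'$, cover all of $X$ in the
first step, by Lemma \ref{grow}$(i)$, and stop at $x_1'$.) An edge from
$s$ to an inner vertex of $Q_0$ would extend this path to a cycle longer
than $C$.

$(ii)$ Edges at $x_0'$ are dealt with by $(i)$. Any other offending edge
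would allow us to enlarge $X$ by Lemma \ref{grow}$(ii)$ or $(iii)$, and
the larger arc would still be disjoint from $Y$.
\end{proof}

\begin{claim}\label{cross}
If $s\in X'$ has type $i$ and $t\in Y'$ has type $j\neq i$, then $s$ and
$t$ are not $*$-adjacent.
\end{claim}

\begin{proof}
Let $k$ be the third index. The partitions of $X$ and $Y$ given by the
two types yield the path
\[
s\xrightarrow{\,X\,}x_i\xrightarrow{Q_i}y_i\xrightarrow{\,Y\,}y_k
\xrightarrow{Q_k}x_k\xrightarrow{\,X\,}x_j\xrightarrow{Q_j}y_j
\xrightarrow{\,Y\,}t
\]
in $G^*$. (If $s=x_i'$, start on $Q_i$ at $x_i'$ and cover all of $X$
between $x_k$ and $x_j$, by Lemma \ref{grow}$(i)$. Proceed likewise if
$t=y_j'$.) Its vertex set is $V(C)\cup V(Q_0)$, so by \eqref{longest}
its ends are not $*$-adjacent.
\end{proof}

\begin{claim}\label{light}
At least one of $G[X]$ and $G[Y]$ is light.
\end{claim}

\begin{proof}
Suppose that $\{s,s'\}\subseteq X$ and $\{t,t'\}\subseteq Y$ are heavy
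pairs, and that $s$, say, has the largest degree of the four. Then $s$
is $*$-adjacent to both $t$ and $t'$. But nonterminals have two types,
so by Claim \ref{cross} the only possible edges of $G^*$ between $X$ and
$Y$ are $x_0y_0$, $x_1y_1$ and $x_2y_2$.
\end{proof}

By symmetry we assume that $G[X]$ is light. By Claim
\ref{pendant}$(ii)$, the connected graph $G[X']$ is then light, and
$x_0',x_1',x_2'$ have degree one in it. Being light, it is
$\{K_{1,3},N_{1,1,2}\}$-free, so the three legs given by Lemma \ref{net}
all have length one. Hence
\[
M=\{x_0,x_1,x_2,x_0',x_1',x_2'\}
\]
induces a light $N$ in $G$, with triangle $x_0x_1x_2$.

Let $w$ be the vertex that follows $x_0x_0'$ on $Q_0$; possibly $w=y_0$.
Since $Q_0$ is a shortest ear,
\begin{equation}\label{short}
\text{no inner vertex of $Q_0$ except $x_0'$ has a neighbor in
$V(C)\setminus\{y_0\}$.}
\end{equation}

\begin{claim}\label{count}
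If $x_0w\notin E(G)$, then $d(x_0)+d(w)<n$.
\end{claim}

\begin{proof}
Let $x_0$ and $w$ have $m$ common neighbors on $C$ and $h$ outside $C$.
The latter form a clique of $G^*$ by Claim \ref{claw}, and by
\eqref{short} this clique meets $Q_0$ exactly in $x_0'$. So $h\geq1$,
and replacing $x_0'$ by the whole clique turns $Q_0$ into an
$(x_0,y_0)$-path $Q$ of $G^*$ with at least $h$ inner vertices, all
outside $C$.

Let $C'$ be the cycle of $G^*$ obtained from $C$ by skipping $x_0$ and
$y_0$ along the edges $x_0^-x_0^+$ and $y_0^-y_0^+$. The vertices of
$C'$ in $N(x_0)\cup N(y_0)$, of which there are at least four, cut $C'$
into segments. No inner vertex of a segment is adjacent to $x_0$ or to
$w$; for $w\neq y_0$ this uses \eqref{short}.

Call a segment \emph{mixed} if one end is in $N(x_0)$ and the other is
in $N(y_0)$. A mixed segment has at least $h$ inner vertices, for
otherwise replacing them by $Q$ would give a cycle of length at least
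$(|V(C)|-2)-(h-1)+(h+2)>|V(C)|$. There is at least one mixed segment,
since $C'$ meets both $N(x_0)$ and $N(y_0)$. There are also at least
$m$: if $w\neq y_0$, then $m\leq1$ by \eqref{short}, and if $w=y_0$,
then a mixed segment starts at each common neighbor on $C$.

Thus at least $h\max\{m,1\}\geq h+m-1$ vertices other than $x_0,w$ are
adjacent to neither of them, and
\begin{align*}
d(x_0)+d(w)&=|N(x_0)\cup N(w)|+|N(x_0)\cap N(w)|\\
&\leq \bigl(n-2-(h+m-1)\bigr)+(h+m)=n-1.\qedhere
\end{align*}
\end{proof}

The vertex $w$ is $*$-adjacent to none of $x_1,x_2,x_1',x_2'$, by Claim
\ref{pendant}$(i)$ if $w\neq y_0$ and by Claim \ref{cross} if $w=y_0$.
If $x_0w\notin E(G)$, then by Claim \ref{count} the set $M\cup\{w\}$
induces a light $N_{1,1,2}$, a contradiction. So $x_0w\in E(G)$, whence
$w=y_0$ by \eqref{short}, and $M\cup\{y_0\}$ induces a light $H_{1,1}$.

Let $t\in Y$ be the vertex next to $y_0$ on $C$ in the direction of
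$y_2$. If $t\neq y_2$, then $t$ has two types, so by Claim \ref{cross}
it is $*$-adjacent to no vertex of $X'$. Then
$(M\setminus\{x_0'\})\cup\{y_0,t\}$ induces a light $N_{1,1,2}$, a
contradiction. So $y_0y_2\in E(G)$. Now the triangle $x_0x_0'y_0$ with
the legs $x_0x_1x_1'$ and $y_0y_2y_2'$ is a copy of $D$ in $G$. By
Claims \ref{pendant}$(ii)$ and \ref{cross}, $G^*$ has no further edge on
these seven vertices, so this copy is induced and light. This proves
Theorem \ref{triples}. \qed

\begin{remark}
Claims \ref{claw}--\ref{cross} do not use the hypothesis on $N_{1,1,2}$.
They also show that 2-connected claw-heavy $P_6$-free graphs are
Hamiltonian, a fact deduced in \cite{LRWZ} from a theorem of Chen, Zhang
and Qiao \cite{CZQ}. Indeed, take in $G$ an induced $(x_1',x_0)$-path
within $(X\setminus\{x_2\})\cup\{x_1'\}$ and an induced
$(y_0,y_2')$-path within $(Y\setminus\{y_1\})\cup\{y_2'\}$. Join them by
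the edge $x_0y_0$ if it exists, and by $Q_0$ otherwise. By Claims
\ref{pendant} and \ref{cross} and the minimality of $Q_0$, the result is
an induced path on at least six vertices.
\end{remark}

\section{Proof of Theorem \ref{pairs}}

Each of $P_4,P_5,C_3,Z_1,Z_2,B,N,W$ is an induced subgraph of $N$ or of
$W$. Both $N_{1,1,2}$ and $H_{1,1}$ contain an induced $N$, and both
$N_{1,1,2}$ and $D$ contain an induced $W$. So the sufficiency follows
from Theorem \ref{triples}.

Conversely, suppose that all 2-connected $\{R,S\}$-heavy graphs are
Hamiltonian. Then $K_{2,3}$ contains a light copy of $R$ or $S$, say of
$R$. This copy contains at most one of the two vertices of degree three,
so $R=K_{1,3}$. Consequently every 2-connected claw-heavy
non-Hamiltonian graph contains a light copy of $S$.

We test $S$ on three graphs; the first two belong to Brousek's family
\cite{Br}, and the third is from \cite{LRWZ}. Start with disjoint
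triangles $a_1a_2a_3$ and $b_1b_2b_3$.
\begin{itemize}
\item For $F_1$, add a new vertex $c_i$ and the triangle $a_ib_ic_i$,
for $i=1,2,3$.
\item For $F_2$, add three disjoint paths $a_ic_i\cdots b_i$ of length
$9$.
\item For $F_3$, delete the edges of $b_1b_2b_3$ from $F_1$, and join
$b_1,b_2,b_3$ to all vertices of a new $K_5$.
\end{itemize}
All three are 2-connected, and $F_1,F_2$ are claw-free. In $F_3$ any two
of $b_1,b_2,b_3$ form a heavy pair, and every induced claw contains all
three. None of the graphs is Hamiltonian. Indeed, $c_i$ has degree two,
so a Hamilton cycle would contain $a_ic_i$ and could not contain
$a_ib_i$. Its edges in the triangle $a_1a_2a_3$ would then form a
perfect matching of three vertices.

As a subgraph of $F_1$, the graph $S$ has at most nine vertices. So a
copy of $S$ in $F_2$ meets at most one of the two triangles, and $S$ is
a path or some $N_{i,j,k}$ with $0\leq i\leq j\leq k$.

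Consider an induced $N_{i,j,k}$ in $F_1$. Up to symmetry its triangle is
$a_1a_2a_3$ or $a_1b_1c_1$. In the first case every leg has length at
most one. In the second case the leg at $c_1$ has length zero, and the
other two have length at most two. So $S$ is a path, or $N$, or
$N_{0,j,k}$ with $j\leq k\leq2$.

Finally, a light subgraph of $F_3$ lies, up to symmetry, in
$F_3-\{b_2,b_3\}$. This graph has diameter four and all its blocks are
complete, so it is $P_6$-free. Hence $S$ is $P_6$-free, which excludes
$D$ and the paths of order at least six. What remains is
$P_4,P_5,C_3,Z_1,Z_2,B,N,W$. \qed

\end{document}
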